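\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Effros theorem and a problem of Burgess}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
All continua are assumed to be metrizable and non-degenerate. C. E. Burgess asked whether every $n$-homogeneous continuum is $(n+1)$-homogeneous, where $n\geq 2$. We show that the answer is affirmative in the sense of Baire category. More precisely, the following statements hold for every $2$-homogeneous continuum $X$ other than the circle:
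\begin{itemize}
\item If $X$ is $n$-homogeneous then its homeomorphism group has a comeager orbit in $X^{2n-1}$,
\item Any two nearby points of $X$ are identified by a near-homeomorphism that is close to the identity,
\item If $X$ is $3$-homogeneous and some non-injective near-homeomorphism of $X$ has a one-point fiber, then $X$ is $m$-homogeneous for every $m$.
\end{itemize}
The proofs apply to all closed groups of homeomorphisms of $X$ that are sufficiently transitive and not locally compact.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

We work in $\mathsf{ZFC}$. By \emph{continuum} we will mean a compact connected metrizable space with more than one point. Given a compact metrizable space $X$, we will denote by $\HH(X)$ its homeomorphism group, with the topology of uniform convergence. The following is the theorem of E. G. Effros from \cite{effros}, in the form given to it in \cite{ancel}.

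\begin{theorem}[Effros]\label{theorem_effros}
Let $G$ be a Polish group that acts continuously and transitively on a non-meager separable metrizable space $Y$. Then the map $g\longmapsto gy$ is open for every $y\in Y$.
\end{theorem}

J. van Mill \cite{van_mill} extended this result to analytic groups, and A. Medini \cite{medini} showed that the extension to coanalytic groups fails under $\mathsf{V=L}$. Those articles ask which groups the theorem applies to. We will ask how much homogeneity it produces, a theme that goes back to G. S. Ungar \cite{ungar_1975}.

A space $X$ is \emph{$n$-homogeneous} if every subset of size $n$ can be mapped onto every other one by a homeomorphism of $X$. It is \emph{strongly $n$-homogeneous} if every bijection between two such sets extends to a homeomorphism of $X$.

\begin{theorem}[Ungar]\label{theorem_ungar}
Every $2$-homogeneous continuum is locally connected. Every $n$-homogeneous continuum other than the circle is strongly $n$-homogeneous.
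\end{theorem}

The systematic study of $n$-homogeneous continua began with \cite{burgess}. The following question is recorded as Problem 84 in \cite{lewis}.

\begin{question}[Burgess]\label{question_burgess}
Let $n\geq 2$. Is every $n$-homogeneous continuum $(n+1)$-homogeneous?
\end{question}

The strongest earlier result that we know of is due to J. Kennedy \cite{kennedy}. She showed that a $2$-homogeneous continuum is $m$-homogeneous for every $m$, provided that it has a non-trivial homeomorphism that is the identity on some non-empty open set. Our main result needs no additional assumption, at the cost of discarding a meager set of tuples.

\begin{definition}
A continuum $X$ is \emph{generically $m$-homogeneous} if the coordinatewise action of $\HH(X)$ on $X^m$ has a comeager orbit.
\end{definition}

\begin{theorem}\label{theorem_main}
Let $n\geq 2$. Every $n$-homogeneous continuum other than the circle is generically $(2n-1)$-homogeneous. In particular, it is generically $(n+1)$-homogeneous.
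\end{theorem}

The circle has to be excluded, since its homeomorphisms preserve the way in which one pair of points separates another. We stress that Theorem \ref{theorem_main} falls short of a full answer to Question \ref{question_burgess}. However, our method does yield a full answer under a rather mild hypothesis. Recall that a \emph{near-homeomorphism} of $X$ is a uniform limit of elements of $\HH(X)$. Given $f:X\longrightarrow X$, set
$$
S(f)=\{x\in X:f^{-1}(f(x))=\{x\}\}.
$$
We will say that $f$ is \emph{semi-open} if $f[U]$ has non-empty interior for every non-empty open set $U$.

\begin{theorem}\label{theorem_second}
Let $X$ be a $2$-homogeneous continuum other than the circle. Then $X$ has non-injective near-homeomorphisms. Furthermore, the following statements hold for every such map $f$:
\begin{enumerate}
\item If $S(f)$ is not a closed nowhere dense set, then $X$ is strongly $m$-homogeneous for every $m$,
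\item If $X$ is $3$-homogeneous and $S(f)\neq\varnothing$, then $X$ is strongly $m$-homogeneous for every $m$,
\item If $f$ is semi-open, then $X$ is generically $m$-homogeneous for every $m$.
\end{enumerate}
\end{theorem}

Apart from transitivity, the only property of $\HH(X)$ that we will use is that it is not locally compact. In Section \ref{section_collapsing}, we turn this into a supply of near-homeomorphisms that collapse pairs of points. If $g$ approximates such a map, and $u$ is one of the tiny homeomorphisms given by Theorem \ref{theorem_effros}, then $g^{-1}ug$ moves $n$ prescribed points along the fibers. In Sections \ref{section_degenerate} and \ref{section_generic}, we give two ways of keeping further points under control, and we show that one of them is always available. The results are therefore about closed groups of homeomorphisms. On the circle, the passage from a finite degree of transitivity to all degrees was studied for such groups by Giblin and Markovic \cite{giblin_markovic}.

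\section{Preliminaries and terminology}\label{section_preliminaries}

Our reference for descriptive set theory is \cite{kechris}. From now on, $(X,d)$ will be a non-empty compact metric space without isolated points, and $G$ will be a closed subgroup of $\HH(X)$. In particular, $G$ is a Polish group. We will denote composition by juxtaposition, and we will often write $fx$ for $f(x)$. Maps are applied to tuples coordinatewise.

Given continuous $f,g:X\longrightarrow X$, set $\hat{d}(f,g)=\max_{x\in X}d(fx,gx)$ and $\|f\|=\hat{d}(f,\id)$. Then $\|fg\|\leq\|f\|+\|g\|$. When $g$ is a homeomorphism, we also have $\|g^{-1}\|=\|g\|$ and $\|fg^{-1}\|=\hat{d}(f,g)$. We will denote by $M$ the set of all uniform limits of elements of $G$. Notice that $M$ is closed under composition, and that its elements are continuous surjections. Set
$$
G_\eps=\{g\in G:\|g\|<\eps\}\quad\text{and}\quad M_\eps=\{f\in M:\|f\|<\eps\}.
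$$
We will say that $f$ is \emph{open at $x$} if it maps every neighborhood of $x$ onto a neighborhood of $fx$. A fiber of $f$ is \emph{degenerate} if it consists of one point.

We will denote by $F_n(X)$ the dense open subset of $X^n$ consisting of the tuples with distinct entries. A \emph{box} is a product of non-empty open subsets of $X$. We will say that $G$ is \emph{$n$-transitive} if it acts transitively on $F_n(X)$, that it is \emph{highly transitive} if this holds for every $n$, and that it is \emph{generically $n$-transitive} if it has a comeager orbit in $X^n$.

Observe that if no finite set separates $X$ (the empty set included), then every $F_n(X)$ is connected. Indeed, two tuples that differ in one entry lie in a connected subset of $F_n(X)$, and any two tuples are joined by finitely many such changes.

The Effros theorem will be used in the following form.

\begin{proposition}\label{proposition_effros}
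Assume that $G$ is $n$-transitive, and let $\bar{x}\in F_n(X)$.
\begin{itemize}
\item[(E1)] The set $G_\eps\bar{x}$ is an open neighborhood of $\bar{x}$ for every $\eps>0$.
\item[(E2)] If $\bar{y}_j\to\bar{x}$ and $\bar{z}_j\to\bar{x}$, then there exist $u_j\in G$ such that $u_j\to\id$ and $u_j\bar{y}_j=\bar{z}_j$ for all large $j$.
\item[(E3)] If $H$ is the pointwise stabilizer of $\{x_1,\ldots,x_{n-1}\}$ in $G$, then the map $h\longmapsto hx_n$ from $H$ to $X$ is open.
\end{itemize}
\end{proposition}
\begin{proof}
For (E1), apply Theorem \ref{theorem_effros} to the action of $G$ on $F_n(X)$. Condition (E2) follows from (E1). For (E3), apply Theorem \ref{theorem_effros} to the action of $H$ on $X\setminus\{x_1,\ldots,x_{n-1}\}$.
\end{proof}

The next proposition is well-known. Its last part is a version of a criterion due to C. Rosendal (see \cite[Proposition 3.2]{ben_yaacov_melleray_tsankov}).

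\begin{proposition}\label{proposition_orbits}
Assume that $Y=F_m(X)$ is connected.
\begin{enumerate}
\item If $t\in Y$ and $G_\eps t$ is somewhere dense for every $\eps>0$, then $Gt$ is non-meager.
\item If every orbit in $Y$ is non-meager, then $G$ is $m$-transitive.
\item Suppose that for all $t\in Y$ and $\eps>0$ there exists an open neighborhood $O$ of $t$ such that $G_\eps A\cap B\neq\varnothing$ for all non-empty open $A,B\subseteq O$. Then $G$ is generically $m$-transitive.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose that $Gt$ is covered by countably many closed nowhere dense sets. By the Baire category theorem in $G$, one of them contains $gG_\eps t$ for some $g\in G$ and $\eps>0$. Then $G_\eps t$ is nowhere dense.

Before continuing, consider any non-meager orbit $Gt$, and let $U_t$ be the largest open set in which it is comeager. Since orbits are analytic, $U_t$ is non-empty. It is also invariant, hence it contains $Gt$.

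(2) The set $U_t\setminus Gt$ is invariant and meager, hence empty. So all orbits are open, and there is only one by connectedness.

(3) If $O$ is as in the assumption, then $G_\eps s$ is dense in $O$ for comeager many $s\in O$. Therefore, comeager many points of $Y$ satisfy the assumption of (1). Let $t$ be one of them. If a set $O$ as above meets $U_t$, then $U_t$ is dense in $O$ by invariance, hence $O\subseteq U_t$. This shows that $U_t$ is closed, so $U_t=Y$.
\end{proof}

We will also need the following special case of a theorem of M. K. Fort \cite{fort}.

\begin{proposition}\label{proposition_fort}
Let $f\in M$. For comeager many $p\in X$, the map $f$ is open at every point of $f^{-1}(p)$.
\end{proposition}
\begin{proof}
It is enough that $p$ avoids the boundary of the closed set $f[\cl(U)]$ for every $U$ in a countable base for $X$.
\end{proof}

\section{Collapsing pairs}\label{section_collapsing}

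The main result of this section is Theorem \ref{theorem_collapse}. We will say that a pair $(x,y)$ is \emph{$\eps$-proximal} if $\inf\{d(gx,gy):g\in G_\eps\}=0$. Observe that if $(hx,hy)$ is $\eps$-proximal for some $h\in G_\delta$, then $(x,y)$ is $(\eps+\delta)$-proximal.

\begin{theorem}\label{theorem_collapse}
Assume that $G$ is $2$-transitive and not locally compact. Then for every $\eps>0$ there exists $\delta>0$ such that, whenever $d(x,y)<\delta$, there exists $f\in M_\eps$ with $fx=fy$.
\end{theorem}
\begin{proof}
We begin by showing that nearby points are $\eps$-proximal.

\noindent\textbf{Claim 1.} For every $\eps>0$ there exists a non-empty open set $V$ such that all pairs from $V$ are $10\eps$-proximal.

\noindent\textit{Proof of Claim 1.} The set $G_\eps$ is closed under inverses. If it were equicontinuous, its closure in $G$ would therefore be compact by the Arzel\`a-Ascoli theorem. So it is not equicontinuous. After passing to inverses and to a subsequence, we obtain $a\neq b$, sequences $a_j\to a$ and $b_j\to b$, and $k_j\in G_\eps$ such that $d(k_ja_j,k_jb_j)\to 0$. By (E2), the pair $(a,b)$ is $2\eps$-proximal. By (E1), there exists an open neighborhood $V$ of $b$ such that $(a,y)$ is $3\eps$-proximal for every $y\in V$.

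Pick $y,z\in V$. By compactness, there exist $g_j\in G_{3\eps}$ and $p,q\in X$ such that $g_ja\to p$, $g_jz\to p$ and $g_jy\to q$. If $p=q$ then $(y,z)$ is $3\eps$-proximal. If $p\neq q$ then (E2) gives $j$ and $u\in G_\eps$ such that $u(g_jy,g_jz)=(g_jy,g_ja)$. In this case $g_j^{-1}ug_j\in G_{7\eps}$ maps $(y,z)$ to the $3\eps$-proximal pair $(y,a)$. $\blacksquare$

\noindent\textbf{Claim 2.} For every $\eps>0$ there exists $\delta>0$ such that $(x,y)$ is $\eps$-proximal whenever $d(x,y)<\delta$.

\noindent\textit{Proof of Claim 2.} Call a point \emph{good} if, for every $\eps>0$, it has a neighborhood in which all pairs are $\eps$-proximal. Using Claim 1, fix non-empty open sets $V_j$ in which all pairs are $2^{-j}$-proximal, and pick $c_j\in V_j$. After passing to a subsequence, we may assume that $c_j\to c$. By (E2), there are $u_j\to\id$ such that $u_jc=c_j$ for large $j$. The neighborhoods $u_j^{-1}[V_j]$ show that $c$ is good.

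Since every $g\in G$ is uniformly continuous and conjugation by $g$ is continuous, the set of good points is invariant. So all points are good, and the claim follows from the Lebesgue number lemma. $\blacksquare$

Now fix $\eps>0$. Let $\delta_j\leq 2^{-j}$ be given by Claim 2 for $\eps_j=2^{-j-1}\eps$, where $j\in\omega$. If $d(x,y)<\delta_0$, we can recursively choose $g_j\in G_{\eps_j}$ so that the maps $f_j=g_j\cdots g_0$ satisfy $d(f_jx,f_jy)<\delta_{j+1}$. Since $\hat{d}(f_{j+1},f_j)=\|g_{j+1}\|$, these maps converge uniformly to some $f\in M_\eps$, and $fx=fy$.
\end{proof}

\begin{corollary}
Assume that $G$ is $2$-transitive. Then $G$ is locally compact iff it admits a compatible complete left-invariant metric.
\end{corollary}
\begin{proof}
Every locally compact Polish group admits such a metric. Conversely, if $G$ admits one, then all compatible right-invariant metrics on $G$ are complete. Since $\hat{d}$ is one of them, we get $M=G$. By Theorem \ref{theorem_collapse}, this is only possible if $G$ is locally compact.
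\end{proof}

We conclude with two tools for handling elements of $M$. Given $f\in M$ and $g,h\in G$, we will say that $f'=hfg^{-1}$ is a \emph{copy of $f$ via $g$}. The fibers of $f'$ are the images under $g$ of the fibers of $f$. In particular $S(f')=g[S(f)]$. Furthermore, $f'$ is open at $gx$ iff $f$ is open at $x$.

\begin{lemma}\label{lemma_copy}
Assume that $G$ is $n$-transitive. Let $f\in M$ and $\bar{x},\bar{y}\in F_n(X)$ be such that $f\bar{x}\in F_n(X)$. Then, for every $\eps>0$, there exists a copy $f'\in M_\eps$ of $f$ via some $g$ such that $g\bar{x}=\bar{y}$.
\end{lemma}
\begin{proof}
Pick $h\in G$ such that $hf\bar{x}=\bar{y}$, and $g_j\in G$ such that $g_j\to hf$. Since $g_j\bar{x}\to\bar{y}$, by (E2) we may assume that $g_j\bar{x}=\bar{y}$ for each $j$. It remains to observe that $\|hfg_j^{-1}\|=\hat{d}(hf,g_j)\to 0$.
\end{proof}

\begin{lemma}\label{lemma_lifting}
Assume that $G$ is $n$-transitive. Let $f\in M_\eps$ and $\bar{a},\bar{b}\in X^n$ be such that $f\bar{a}=f\bar{b}\in F_n(X)$. Then there exist $h_j\in G_{2\eps}$ for $j\in\omega$ satisfying the following conditions:
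\begin{itemize}
\item $h_j\bar{a}=\bar{b}$ for each $j$,
\item $h_js\to s$ for every $s\in S(f)$.
\end{itemize}
\end{lemma}
\begin{proof}
Pick $g_j\in G$ such that $g_j\to f$. By (E2), there are $u_j\to\id$ such that $u_jg_j\bar{a}=g_j\bar{b}$ for large $j$. Set $h_j=g_j^{-1}u_jg_j$. After discarding finitely many terms, we have $h_j\in G_{2\eps}$ and $h_j\bar{a}=\bar{b}$. Moreover,
$$
\hat{d}(fh_j,f)\leq\hat{d}(fh_j,g_jh_j)+\hat{d}(u_jg_j,f)\leq 2\hat{d}(f,g_j)+\|u_j\|\to 0.
$$
Hence, for every $s\in X$, all cluster points of $(h_js:j\in\omega)$ belong to $f^{-1}(fs)$. This yields the second condition.
\end{proof}

\section{Degenerate fibers and high transitivity}\label{section_degenerate}

The main result of this section is Theorem \ref{theorem_degenerate}. Throughout the section, we assume that no finite set separates $X$, and that $G$ is $2$-transitive and not locally compact.

Lemma \ref{lemma_lifting} allows us to move $n$ points while a further point, whose fiber is degenerate, almost stays in place. To exploit this, we need a large enough set of directions in which to move. Given distinct $y,z\in X$ and $\eps>0$, set
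$$
D(y,z,\eps)=\{v\in X:fv=fz\text{ for some }f\in M_\eps\text{ such that }y\in S(f)\}.
$$

\begin{lemma}\label{lemma_directions}
Assume that $D(y,z,\eps)$ is somewhere dense for all distinct $y,z\in X$ and all $\eps>0$. Then $G$ is highly transitive.
\end{lemma}
\begin{proof}
Assume that $G$ is $n$-transitive, where $n\geq 2$. Pick $t=(\bar{x},y,z)\in F_{n+1}(X)$, and let $\eps>0$ be so small that the entries of $t$ are more than $2\eps$ apart.

If $f$ witnesses that $v\in D(y,z,\eps)$, then $f(\bar{x},z)=f(\bar{x},v)\in F_n(X)$. So $(\bar{x},y,v)\in\cl(G_{2\eps}t)$ by Lemma \ref{lemma_lifting}. It follows that there exists an open ball $B(v_0,2r)$, where $r<\eps$, such that
$$
\{(\bar{x},y)\}\times B(v_0,2r)\subseteq\cl(G_{2\eps}t).
$$
By applying the elements of $G_r$, one sees that
$$
G_r(\bar{x},y)\times B(v_0,r)\subseteq\cl(G_{3\eps}t).
$$
The left-hand side is open by (E1). Since $t$ was arbitrary and $\eps$ was arbitrarily small, parts (1) and (2) of Proposition \ref{proposition_orbits} show that $G$ is $(n+1)$-transitive.
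\end{proof}

The next lemma is a version of the Effros theorem for pairs that remains uniform as the two points approach each other. It is only needed for groups that are not known to be $3$-transitive.

\begin{lemma}\label{lemma_diagonal}
Assume that some element of $M$ has a fiber that is nowhere dense and non-degenerate. Let $z\in X$, and let $y_j,y_j'\in X\setminus\{z\}$ be such that $y_j\to z$ and $y_j'\to z$. Then there exist $u_j\in G$ such that $u_j\to\id$ and $u_j(y_j,z)=(y_j',z)$ for each $j$.
\end{lemma}
\begin{proof}
Fix $\eps>0$. It will be enough to find a neighborhood $U$ of $z$ such that $(y',z)\in G_{14\eps}(y,z)$ for all $y,y'\in U\setminus\{z\}$.

By Lemma \ref{lemma_copy}, there exists $f\in M_\eps$ such that $F=f^{-1}(fz)$ is nowhere dense and contains a point $z_0\neq z$. By (E1), there exist open sets $U\ni z$ and $V\ni z_0$ such that $U\times V\subseteq G_\eps(z,z_0)$. The set
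$$
N=\{h\in G_\eps:hz=z\text{ and }hz_0\in V\}
$$
is an open neighborhood of the identity in the stabilizer of $z$.

Pick $y\in U\setminus\{z\}$. Since $N^{-1}y$ is open by (E3), there exists $h\in N$ such that $h^{-1}y\notin F$. Then $f'=hfh^{-1}\in M_{3\eps}$ satisfies $f'(z)=f'(hz_0)\neq f'(y)$. By Lemma \ref{lemma_lifting}, some element of $G_{6\eps}$ maps $(y,z)$ to $(y,hz_0)\in U\times V$. Therefore, some element of $G_{7\eps}$ maps $(y,z)$ to $(z,z_0)$. As the latter pair does not depend on $y$, the set $U$ is as required.
\end{proof}

\begin{theorem}\label{theorem_degenerate}
Let $f\in M$ be non-injective. Each of the following conditions implies that $G$ is highly transitive:
\begin{enumerate}
\item $G$ is $3$-transitive and $S(f)\neq\varnothing$,
\item $S(f)$ has non-empty interior,
\item $S(f)$ is not closed.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix distinct $y,z\in X$ and $\eps>0$ such that $6\eps<d(y,z)$. By Lemma \ref{lemma_directions}, it will be enough to show that $D(y,z,17\eps)$ is somewhere dense. Notice that $fc\neq fa$ whenever $c\in S(f)$ and $a\notin S(f)$, so that Lemma \ref{lemma_copy} can be used to carry any such pair $(c,a)$ to $(y,z)$.

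Assume (1). Pick a copy $f'\in M_\eps$ of $f$ and $z_0\neq z$ such that $y\in S(f')$ and $f'z=f'z_0$. The set $\{hz_0:h\in G_\eps,\ hy=y\text{ and }hz=z\}$ is open by (E3), and the maps $hf'h^{-1}$ show that it is contained in $D(y,z,3\eps)$.

Assume (2). This time we can pick $f'$ and $z_0$ as above so that, in addition, $B(y,r)\subseteq S(f')$ for some $r\in (0,\eps)$. Then $y\in S(hf'h^{-1})$ for every $h\in G_r$. So the open set $\{hz_0:h\in G_r\text{ and }hz=z\}$ is contained in $D(y,z,3\eps)$.

Finally, assume (3), and fix $a\in\cl(S(f))\setminus S(f)$. First suppose that $f^{-1}(fa)$ has non-empty interior. Then there is a copy $f'\in M_\eps$ such that $y\in S(f')$ and the fiber of $f'$ through $z$ has non-empty interior. Since this fiber is contained in $D(y,z,\eps)$, we are done. So we may assume that $f^{-1}(fa)$ is nowhere dense, which makes Lemma \ref{lemma_diagonal} available.

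\noindent\textbf{Claim 1.} There exists a non-empty open $V\subseteq X\setminus\{z\}$ such that for every $v\in V$ there exists $f_v\in M_{3\eps}$ with $f_v(z)=f_v(v)$ and $z\in\cl(S(f_v))$.

\noindent\textit{Proof of Claim 1.} Let $f'\in M_\eps$ be a copy of $f$ via a homeomorphism that maps $a$ to $z$. Pick $z_0\neq z$ such that $f'z_0=f'z$. Then $V=\{hz_0:h\in G_\eps\text{ and }hz=z\}$ is open by (E3), and we can use the maps $hf'h^{-1}$. $\blacksquare$

\noindent\textbf{Claim 2.} There exist $z'\neq z$ and $e,f'\in M_\eps$ such that $y\in S(f')$, $f'z=f'z'$ and $e(y,z,z')=(y,z,z)$.

\noindent\textit{Proof of Claim 2.} By (E1), there exists $r\in(0,\eps/2)$ such that $B(y,r)\times B(z,r)\subseteq G_{\eps/2}(y,z)$. Let $\delta$ be given by Theorem \ref{theorem_collapse} for $r$. Pick a copy $f'$ of $f$ and $z'\neq z$ such that $\|f'\|<\min\{\eps,\delta/2\}$, $y\in S(f')$ and $f'z=f'z'$. Then $d(z,z')<\delta$, so there exists $e_0\in M_r$ such that $e_0z=e_0z'$. Pick $h\in G_{\eps/2}$ such that $he_0(y,z)=(y,z)$, and set $e=he_0$. $\blacksquare$

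Fix $V$ as in Claim 1, and $z'$, $e$, $f'$ as in Claim 2. Pick $v\in V$. We will show that $v\in\cl(D(y,z,17\eps))$.

Pick $g_j\in G_\eps$ such that $g_j\to e$. By (E2), we may assume that $g_j(y,z)=(y,z)$ for each $j$. Then $g_jz'\neq z$ and $g_jz'\to z$. Also pick $s_j\in S(f_v)$ such that $s_j\to z$, and notice that $s_j\neq z$ because $z\notin S(f_v)$. By Lemma \ref{lemma_diagonal}, there are $u_j\to\id$ such that
$$
u_jg_j(y,z,z')=(y_j,z,s_j),
$$
where $y_j=u_jy\to y$.

For large $j$ we have $d(y_j,z)>6\eps$, hence $f_v(y_j,z)=f_v(y_j,v)\in F_2(X)$. So Lemma \ref{lemma_lifting} gives $h_j\in G_{6\eps}$ such that $h_j(y_j,z)=(y_j,v)$ and $d(h_js_j,s_j)<2^{-j}$. In particular $(y_j,h_js_j)\to(y,z)$. By (E2), there are $w_j\to\id$ such that $w_j(y_j,h_js_j)=(y,z)$ for large $j$.

Set $k_j=w_jh_ju_jg_j$. For large $j$, we have $k_j\in G_{8\eps}$ and
$$
k_j(y,z,z')=(y,w_jv,z).
$$
Thus $k_jf'k_j^{-1}\in M_{17\eps}$ identifies $w_jv$ with $z$, and its fiber through $y$ is degenerate. This means that $w_jv\in D(y,z,17\eps)$. Since $w_jv\to v$, the proof is complete.
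\end{proof}

\section{The generic result}\label{section_generic}

The main result of this section is Theorem \ref{theorem_generic}. Since there might be no degenerate fibers at all, we will use points of openness in their place. The idea of the following lemma is to approximate $f$ twice, the second time much more closely than the first.

\begin{lemma}\label{lemma_two_scales}
Assume that $G$ is $n$-transitive. Let $f\in M_\eps$, $\bar{x}\in X^n$ and $\bar{y},\bar{z}\in X^k$ satisfy the following conditions:
\begin{itemize}
\item $f\bar{x}\in F_n(X)$,
\item $f\bar{y}=f\bar{z}$,
\item $f$ is open at every entry of $\bar{z}$.
\end{itemize}
Then $G_{2\eps}A\cap B\neq\varnothing$ for all open sets $A\ni(\bar{x},\bar{y})$ and $B\ni(\bar{x},\bar{z})$.
\end{lemma}
\begin{proof}
Pick $g_j\in G_\eps$ such that $g_j\to f$. By (E2), we may assume that $g_j\bar{x}=f\bar{x}$ for each $j$. Fix a box $V\ni\bar{z}$ such that $\{\bar{x}\}\times V\subseteq B$. Since $f[V]$ is a neighborhood of $f\bar{y}$, there exist $i\in\omega$ and $\bar{v}\in V$ such that $g_i\bar{y}=f\bar{v}$. Then
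$$
g_i^{-1}g_j(\bar{x},\bar{v})\to g_i^{-1}(f\bar{x},f\bar{v})=(\bar{x},\bar{y})
$$
as $j\to\infty$. So $G_{2\eps}B$ meets $A$, which is equivalent to the desired conclusion.
\end{proof}

\begin{theorem}\label{theorem_generic}
Assume that no finite set separates $X$, and that $G$ is not locally compact. If $G$ is $n$-transitive, where $n\geq 2$, then $G$ is generically $(2n-1)$-transitive. If, in addition, some non-injective element of $M$ is semi-open, then $G$ is generically $m$-transitive for every $m$.
\end{theorem}
\begin{proof}
We will prove the two statements together. For the first, use Theorem \ref{theorem_collapse} to fix a non-injective $f\in M$, and set $\ell=n-2$. For the second, fix a non-injective semi-open $f\in M$, and let $\ell\in\omega$ be arbitrary. Set $m=n+\ell+1$. It will be enough to show that $G$ is generically $m$-transitive.

If $S(f)$ is not closed then $G$ is highly transitive by Theorem \ref{theorem_degenerate}. So assume that $S(f)$ is closed. Then $X\setminus f[S(f)]$ is a non-empty open set, and the fibers over its points are non-degenerate. By Proposition \ref{proposition_fort}, there exist $a\neq b$ such that $fa=fb$ and $f$ is open at $b$.

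Our plan is to verify the assumption of Proposition \ref{proposition_orbits}(3). Pick $t\in F_m(X)$, and let $\eps>0$ be so small that the entries of $t$ are more than $8\eps$ apart. Write $t=(\bar{x},\bar{u},z)$, where $\bar{x}\in X^n$ and $\bar{u}\in X^\ell$.

\noindent\textbf{Claim 1.} There exist a box $P\ni(\bar{x},\bar{u})$, an open $Z\ni z$ and a non-empty open $W\subseteq X$ with the following property. For all $z'\in Z$, $w\in W$ and every box $A\subseteq P$, there exist $(\bar{x}',\bar{u}')\in A$ and $e\in M_{3\eps}$ such that $e\bar{x}'\in F_n(X)$, $ez'=ew$, and $e$ is open at $w$ and at every entry of $\bar{u}'$.

\noindent\textit{Proof of Claim 1.} We will take $P$ inside the product of the $\eps$-balls around the entries of $(\bar{x},\bar{u})$. Then the requirement $e\bar{x}'\in F_n(X)$ will hold automatically.

First suppose that $\ell=n-2$. By Proposition \ref{proposition_fort}, there exists $\bar{c}\in X^\ell$ such that $f$ is open at each of its entries and $f(\bar{c},a)\in F_{n-1}(X)$. By Lemma \ref{lemma_copy}, there is a copy $f'\in M_\eps$ of $f$ via some $g$ such that $g(\bar{c},a)=(\bar{u},z)$. Notice that $(\bar{u},z,gb)\in F_n(X)$. By (E1), there is a box $U\times Z\times W$ around this tuple that is contained in $G_\eps(\bar{u},z,gb)$. Choose $P\subseteq X^n\times U$. Given any $(\bar{x}',\bar{u}')\in P$, $z'\in Z$ and $w\in W$, pick $h\in G_\eps$ such that $h(\bar{u},z,gb)=(\bar{u}',z',w)$. Then $e=hf'h^{-1}$ is as required.

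Now suppose that $f$ is semi-open. By Proposition \ref{proposition_fort}, the points at which $f$ is open form a dense set, and the same is true for all copies of $f$. Pick a copy $f'\in M_\eps$ via some $g$ such that $ga=z$, and a box $Z\times W\subseteq G_\eps(z,gb)$ around $(z,gb)$. Given $z'\in Z$ and $w\in W$, pick $h\in G_\eps$ such that $h(z,gb)=(z',w)$, and set $e=hf'h^{-1}$. By density, every box $A\subseteq P$ contains a suitable $(\bar{x}',\bar{u}')$. $\blacksquare$

\noindent\textbf{Claim 2.} Let $A\subseteq P$ be a box, and let $Z_0,Z_1\subseteq Z$ be non-empty and open. Then $G_{12\eps}(A\times Z_0)\cap(A\times Z_1)\neq\varnothing$.

\noindent\textit{Proof of Claim 2.} Use Claim 1, and apply Lemma \ref{lemma_two_scales} to $e$, $\bar{x}'$, $(\bar{u}',z')$ and $(\bar{u}',w)$. This shows that
$$
G_{6\eps}(A'\times Z')\cap(A'\times W')\neq\varnothing
$$
for every box $A'\subseteq P$ and all non-empty open $Z'\subseteq Z$ and $W'\subseteq W$. In particular, there exist $g\in G_{6\eps}$ and a box $A'\times W'\subseteq g[A\times Z_0]\cap(A\times W)$. Using the displayed formula once more, we obtain $h\in G_{6\eps}$ such that $h[A'\times W']$ meets $A'\times Z_1$. Then $hg[A\times Z_0]$ meets $A\times Z_1$. $\blacksquare$

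There is nothing special about the last coordinate. So we can apply Claim 2 to each coordinate of $t$ and intersect the resulting neighborhoods. This gives a box $O=\prod_{i=1}^mO_i\subseteq F_m(X)$ around $t$ with the following property. If $A\subseteq O$ is a box, and $A^\ast$ is obtained from $A$ by replacing its $i$-th factor with a non-empty open subset of $O_i$, then $G_{12\eps}A\cap A^\ast\neq\varnothing$.

Now let $A^0$ and $B=\prod_{i=1}^mB_i$ be boxes contained in $O$. Given a box $A^{i-1}\subseteq O$, where $1\leq i\leq m$, let $A^\ast$ be obtained by replacing its $i$-th factor with $B_i$. Pick $g_i\in G_{12\eps}$ such that
$$
A^i=g_i[A^{i-1}]\cap A^\ast\neq\varnothing.
$$
Then $A^i$ is a box contained in $O$, and its first $i$ factors are contained in $B_1,\ldots,B_i$ respectively. In the end, we will have $\varnothing\neq A^m\subseteq g_m\cdots g_1[A^0]\cap B$. Hence $G_{12m\eps}A^0\cap B\neq\varnothing$. Since $\eps$ was arbitrarily small, Proposition \ref{proposition_orbits}(3) applies.
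\end{proof}

\section{Back to continua}\label{section_continua}

In order to deduce the theorems stated in Section \ref{section_introduction}, we only need the following known facts.

\begin{proposition}\label{proposition_continua}
Let $n\geq 2$, and let $X$ be an $n$-homogeneous continuum other than the circle. Then no finite set separates $X$, and $\HH(X)$ is $n$-transitive and not locally compact.
\end{proposition}
\begin{proof}
By Theorem \ref{theorem_ungar}, the group $\HH(X)$ is $n$-transitive. In particular $X$ is $2$-homogeneous, hence locally connected.

Suppose that $A$ is a minimal finite set that separates $X$, and pick $x\in A$. Then $x$ separates the connected open set $X\setminus(A\setminus\{x\})$, so it is a local separating point. By homogeneity, so is every point of $X$. All but countably many local separating points of a continuum have order $2$ (see \cite[Chapter III, Section 9]{whyburn}), hence every point of $X$ has order $2$. The only such continuum is the circle (see \cite[Corollary 9.6]{nadler}), which gives a contradiction.

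Finally, J. Keesling \cite{keesling} showed that the full homeomorphism group of a metric space is zero-dimensional whenever it is locally compact in the compact-open topology. If this were the case for $\HH(X)$, the identity would have arbitrarily small compact open neighborhoods $K$. By Theorem \ref{theorem_effros}, the sets $Kx$ would then be arbitrarily small clopen neighborhoods of $x\in X$, contradicting connectedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
Apply Theorem \ref{theorem_generic} to $G=\HH(X)$, which is possible by Proposition \ref{proposition_continua}. Since $n+1\leq 2n-1$, the comeager orbit in $X^{2n-1}$ projects onto an orbit in $X^{n+1}$, which is comeager by the Kuratowski-Ulam theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_second}]
Use Proposition \ref{proposition_continua} to apply Theorems \ref{theorem_collapse}, \ref{theorem_degenerate} and \ref{theorem_generic} to $G=\HH(X)$.
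\end{proof}

We conclude with two examples. The first shows that locally compact groups must be excluded from Theorem \ref{theorem_generic}. The M\"obius group of the Riemann sphere is closed and $3$-transitive, but all of its orbits on quadruples are meager because of the cross-ratio.

The second shows what stands between Theorem \ref{theorem_main} and a full answer to Question \ref{question_burgess}. Let $G$ be the group of affine homeomorphisms of the compact group $2^\omega$. Then $G$ is closed, $3$-transitive and not locally compact. It is not $4$-transitive, since it preserves the relation $x+y+z+w=0$. The fibers of an element of $M$ are the cosets of a subgroup, so $S(f)=\varnothing$ for every non-injective $f\in M$. By Theorem \ref{theorem_second}, the near-homeomorphisms of a counterexample to Question \ref{question_burgess} with $n\geq 3$ would have this same property. We do not know whether this can happen on a $3$-homogeneous continuum.

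\begin{thebibliography}{BMT}

\bibitem[An]{ancel}\textsc{F. D. Ancel.} An alternative proof and applications of a theorem of E. G. Effros. \emph{Michigan Math. J.} \textbf{34:1} (1987), 39--55.

\bibitem[BMT]{ben_yaacov_melleray_tsankov}\textsc{I. Ben Yaacov, J. Melleray, T. Tsankov.} Metrizable universal minimal flows of Polish groups have a comeagre orbit. \emph{Geom. Funct. Anal.} \textbf{27:1} (2017), 67--77.

\bibitem[Bu]{burgess}\textsc{C. E. Burgess.} Some theorems on $n$-homogeneous continua. \emph{Proc. Amer. Math. Soc.} \textbf{5} (1954), 136--143.

\bibitem[Ef]{effros}\textsc{E. G. Effros.} Transformation groups and $C^\ast$-algebras. \emph{Ann. of Math. (2)} \textbf{81} (1965), 38--55.

\bibitem[Fo]{fort}\textsc{M. K. Fort, Jr.} Points of continuity of semi-continuous functions. \emph{Publ. Math. Debrecen} \textbf{2} (1951), 100--102.

\bibitem[GM]{giblin_markovic}\textsc{J. Giblin, V. Markovic.} Classification of continuously transitive circle groups. \emph{Geom. Topol.} \textbf{10} (2006), 1319--1346.

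\bibitem[Kec]{kechris}\textsc{A. S. Kechris.} \emph{Classical descriptive set theory.} Graduate Texts in Mathematics, 156. Springer-Verlag, New York, 1995.

\bibitem[Kee]{keesling}\textsc{J. Keesling.} Locally compact full homeomorphism groups are zero-dimensional. \emph{Proc. Amer. Math. Soc.} \textbf{29} (1971), 390--396.

\bibitem[Ken]{kennedy}\textsc{J. Kennedy Phelps.} A condition under which $2$-homogeneity and representability are the same in continua. \emph{Fund. Math.} \textbf{121:2} (1984), 89--98.

\bibitem[Le]{lewis}\textsc{W. Lewis.} Continuum theory problems. In \emph{Problems from Topology Proceedings}, edited by E. Pearl, 2003. arXiv:math/0312456.

\bibitem[Me]{medini}\textsc{A. Medini.} On the scope of the Effros theorem. \emph{Fund. Math.} \textbf{258} (2022), 211--223.

\bibitem[vM]{van_mill}\textsc{J. van Mill.} A note on the Effros theorem. \emph{Amer. Math. Monthly} \textbf{111:9} (2004), 801--806.

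\bibitem[Na]{nadler}\textsc{S. B. Nadler, Jr.} \emph{Continuum theory. An introduction.} Marcel Dekker, New York, 1992.

\bibitem[Un]{ungar_1975}\textsc{G. S. Ungar.} On all kinds of homogeneous spaces. \emph{Trans. Amer. Math. Soc.} \textbf{212} (1975), 393--400.

\bibitem[Wh]{whyburn}\textsc{G. T. Whyburn.} \emph{Analytic topology.} American Mathematical Society Colloquium Publications, 28. American Mathematical Society, New York, 1942.

\end{thebibliography}
\end{document}
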